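\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\Cc}{C^{\infty}_{\mathrm{comp}}}
\DeclareMathOperator{\vol}{vol}

\title[Heat expansions on covers of principal bundles]{An elementary proof of the heat
expansions on abelian covers of principal bundles}
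\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mu\~noz-Thon's distributional, local and global long-time
expansions for horizontal heat kernels on Abelian covers of principal bundles. When the
curvature is nondegenerate, an integration by parts on the total space bounds the
horizontal Laplacian from below by a multiple of the square root of the vertical one.
This inequality yields both the spectral gap and the smoothing estimates, and so replaces
Borel--Weil theory, the holonomy argument and H\"ormander's theorem. A spectral cutoff
then reduces the heat kernel to one Floquet integral, and the three expansions follow
from one application of Taylor's formula.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Heat kernels on Abelian covers}

Fix a closed connected Riemannian manifold $M_0$ and a connected normal Riemannian cover
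$M\to M_0$ with deck group $\Z^d$, $d\geq1$. We write $\tau_\n$ for the deck
transformations, and we identify functions and forms on $M_0$ with periodic ones on $M$.
All Laplacians are nonnegative. Mu\~noz-Thon \cite{MT} established three long-time
expansions for the heat kernel of $M$, and extended them to horizontal heat kernels on
principal bundles over $M$. Our purpose is to prove all of these results by one
elementary argument.

The leading term is described by a harmonic map $\Phi\colon M\to\R^d$ such that
$\Phi\circ\tau_\n=\Phi+\n$, see \S\ref{ss:coordinates}. For $\theta\in\R^d$, the form
$\eta_\theta:=d(\theta\cdot\Phi)$ is periodic, and it vanishes identically only if
$\theta=0$. We define a positive definite symmetric matrix $H$ and a constant $\kappa>0$
by
\begin{equation}\label{eq:H}
\langle H\theta,\theta\rangle=\frac{2}{\vol(M_0)}\int_{M_0}|\eta_\theta|^2,
\qquad
\kappa=\frac{1}{(2\pi)^{d/2}\vol(M_0)\sqrt{\det H}}.
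\end{equation}
Test functions will be measured in the norms of \cite{MT},
\[
\|f\|_{B^{s,r}}:=\sum_{\n\in\Z^d}\langle\n\rangle^r\|f\|_{H^s(\tau_\n D)},
\qquad \langle\n\rangle=(1+|\n|^2)^{1/2},
\]
where $D\Subset M$ is a smoothly bounded open set which projects onto $M_0$.
(Noninteger $s$ is handled by interpolation. We only use the continuous inclusion
$B^{s,r}\subset B^{0,r}$.)

\subsection{Expansions on Abelian covers of principal bundles}\label{ss:results}

Consider a compact connected Lie group $G$ and a principal $G$-bundle $P_0\to M_0$ with a
connection, whose curvature we denote by $F$. Pulling back, we obtain a principal bundle
$p\colon P\to M$ with an action $\tau$ of $\Z^d$ and a horizontal distribution $\HH$,
which inherits the metric of $M$. Kernels and $L^2$ norms on $P$ refer to the measure
$\nu$ which is locally the product of $\vol_M$ and the Haar probability measure. Put
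\[
d_\HH f:=df|_{\HH},\qquad L:=d_\HH^*d_\HH .
\]
The operator $L$ is the \emph{horizontal Laplacian}, and $H_P^\HH(t,u,v)$ is the kernel of
$e^{-tL}$. For a function $f$ on $P$, its fiber average is the function $f_0$ on $M$ given
by $f_0(pu)=\int_Gf(ug)\dd g$.

In the three theorems below we assume that the curvature is \emph{globally nondegenerate}:
\begin{equation}\label{eq:nondeg}
\operatorname{Span}\{F_x(X,Y):X,Y\in T_xM_0\}=\operatorname{Ad}(P_0)_x
\qquad\text{for every }x\in M_0.
\end{equation}
The trivial group is allowed. In that case \eqref{eq:nondeg} is automatic, $P=M$ and
$L=\Delta_M$. We start with the decay of correlations.

\begin{theorem}[Dual expansion]\label{thm:dual}
Assume \eqref{eq:nondeg}. There are functions $k_j\in C^\infty(M\times M)$, $j\geq1$,
depending only on the Riemannian cover $M\to M_0$, with the following property. Set
$k_j^P(u,v):=k_j(pu,pv)$, and for $N\geq1$ define $R_N$ by
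\begin{equation}\label{eq:expansion}
t^{d/2}H_P^\HH(t,u,v)=\kappa+\sum_{j=1}^{N-1}t^{-j}k_j^P(u,v)+R_N(t,u,v).
\end{equation}
For all $j,N\geq 1$ and $s\geq0$ there are $c,C>0$ such that, for $f,h\in\Cc(P)$ and $t>0$,
\begin{align*}
|\langle k_j^P,f\otimes h\rangle|&\leq C\|f_0\|_{B^{s,2j}}\|h_0\|_{B^{s,2j}},\\
|\langle R_N(t),f\otimes h\rangle|&\leq C\left(e^{-ct}\|f\|_{L^2}\|h\|_{L^2}
+t^{-N}\|f_0\|_{B^{s,2N}}\|h_0\|_{B^{s,2N}}\right).
\end{align*}
\end{theorem}

The same expansion holds pointwise, together with all its derivatives.

\begin{theorem}[Local expansion]\label{thm:local}
Assume \eqref{eq:nondeg}. For every compact set $K\subset P$ and all $N\geq1$, $\ell\geq0$,
there is $C>0$ such that the remainder in \eqref{eq:expansion} satisfies
\[
\|R_N(t)\|_{C^\ell(K\times K)}\leq Ct^{-N},\qquad t\geq1.
\]
\end{theorem}

When the two points move apart, a Gaussian factor appears.

\begin{theorem}[Global expansion]\label{thm:global}
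Assume \eqref{eq:nondeg}. There are functions $Q_j\in C^\infty(\R^d\times M\times M)$,
$j\geq1$, polynomial in the first variable and depending only on the Riemannian cover
$M\to M_0$, with the following property. For $N\geq1$, $\n,\m\in\Z^d$ and
$z=(\n-\m)/\sqrt t$, write
\begin{multline*}
t^{d/2}H_P^\HH(t,\tau_\n u,\tau_\m v)\\
=e^{-\frac12\langle H^{-1}z,z\rangle}
\Big[\kappa+\sum_{j=1}^{N-1}t^{-j/2}Q_j(z,pu,pv)\Big]+\widetilde R_N(t,\n-\m,u,v).
\end{multline*}
For every compact set $K\subset P$ and every $\ell\geq0$, there is $C>0$ such that
\[
\sup_{\n\in\Z^d}\|\widetilde R_N(t,\n,\cdot,\cdot)\|_{C^\ell(K\times K)}
\leq Ct^{-N/2},\qquad t\geq1.
\]
\end{theorem}

The proof also applies to the Laplace--Beltrami operator $\Delta_P$ of a connection metric
(see \S\ref{ss:vertical}).

\begin{corollary}\label{cor:full}
The conclusions of the three theorems hold for the kernel of $e^{-t\Delta_P}$, with the
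same coefficients and with no assumption on the curvature.
\end{corollary}

These statements contain \cite[Theorems 1.4--1.6 and Corollary 1.7]{MT}; in Theorem
\ref{thm:global} one takes $K=p^{-1}(\overline D)$. For trivial $G$ they contain
\cite[Theorems 1.1--1.3]{MT}. There are two small gains: the weight in the dual remainder
is $2N$ instead of $2N+d+1$, and the global bound is not restricted to
$|\n-\m|\leq R\sqrt t$. We also omit the hypothesis of \cite{MT} that the holonomy group is
dense in $G\times\Z^d$. It plays no role in our proof, and it follows in any case from
\eqref{eq:nondeg} and the Ambrose--Singer theorem.

\begin{remark}
The dual remainder bound is printed in \cite{MT} with one letter for both $c$ and $C$, and
with $\langle t\rangle^{-N}$ in place of $t^{-N}$ for all $t\geq0$. For $t\geq1$ these two
factors are comparable. For $t\leq1$ the bound with $\langle t\rangle^{-N}$ is immediate if
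$N=1$. It cannot hold as $t\to0$ if $N\geq2$, because $R_N(t)$ then contains the unbounded
term $-t^{1-N}k^P_{N-1}$ (see Remark \ref{rem:nonzero}). This is why we state it with
$t^{-N}$.
\end{remark}

\subsection{Related results}

On $M$ itself, the Gaussian profile was identified by Lott \cite{Lott}, and an expansion to
all orders is due to Kotani and Sunada \cite{KS}. Ortega and Zuazua \cite{OZ} obtained
complete expansions for periodic operators on Euclidean space by means of Bloch waves. The
method of Section \ref{s:abelian}, namely Floquet theory in the gauge given by harmonic
forms followed by Laplace's method, comes from this line of work and is also that of
\cite{MT}. We have only arranged it so that one estimate gives all three expansions. For
manifolds with boundary see Geng and Iyer \cite{GI}, and for nilpotent covers see the
recent preprint of Katsuda \cite{Kat}.

For principal bundles, the only earlier proof we know is the one in \cite{MT}. It realizes
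the fiber modes as fiberwise holomorphic sections over a flag bundle, following the
Borel--Weil calculus of Ceki\'c and Lefeuvre \cite{CL}. It then needs three separate
arguments, each uniform in the Floquet parameter. Large highest weights are treated by a
twisted version of \cite[Theorem 5.1.1(i)]{CL}, the remaining ones by holonomy and
compactness, and pointwise bounds by the subelliptic estimates of H\"ormander \cite{Hor}.
Here all three are replaced by Theorem \ref{thm:gap}, which is proved directly on $P$ and
involves no Floquet parameter. We do not recover the explicit asymptotic constant in the
eigenvalue bound \cite[Theorem 4.4]{MT}; it does not enter the expansions.

Integrating a commutator by parts is a classical device. It underlies the basic lower bound
for magnetic Laplacians \cite{AHS} and Kohn's proof of hypoellipticity \cite{Kohn}, and it
is used on the flag bundle in \cite[\S5.2]{CL} and \cite[Lemma 4.6]{MT}. The splitting of
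$\Delta_P$ into commuting horizontal and vertical parts goes back to B\'erard-Bergery and
Bourguignon \cite{BB}. The simplification comes from combining the two. We test the
commutator identity against the vertical derivatives $V_if$ and sum over $i$. The sum
involves only the vertical Laplacian, so no highest weight has to be chosen. Moreover, every
resulting term contains the factor $\|d_\HH f\|$, so low modes need no separate treatment.

Besides the spectral theorem, elliptic regularity and the Sobolev embedding, we use one
standard fact: the Laplacian of a complete Riemannian manifold is essentially self-adjoint
on smooth compactly supported functions \cite{Str}.

\subsection{Organization of the article}

Section \ref{s:prelim} recalls the decompositions associated with the actions of $\Z^d$ and
$G$. In Section \ref{s:abelian} we expand the low-energy part of the heat kernel of $M$. In
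Section \ref{s:bundle} we show that the rest of $H_P^\HH$ is exponentially small, and we
deduce the results of \S\ref{ss:results}.

\section{Abelian covers and principal bundles}\label{s:prelim}

The material in this section is standard. We construct $\Phi$ in \S\ref{ss:coordinates},
recall the Floquet transform in \S\ref{ss:floquet}, and decompose $L^2(P)$ along the fibers
in \S\ref{ss:vertical}.

\subsection{Harmonic coordinates}\label{ss:coordinates}

Choose a real $\beta\in\Cc(M)$ with $\sum_\n\beta\circ\tau_\n=1$, and let
$\Phi_0=\sum_\n\n\,\beta\circ\tau_{-\n}$. Then $\Phi_0\circ\tau_\n=\Phi_0+\n$. Hence
$d\Phi_0$ is periodic, and $\Delta_M\Phi_0=d^*d\Phi_0$ is a function on $M_0$ of mean zero.
It therefore equals $\Delta_M\Phi_1$ for a smooth periodic map $\Phi_1$, and we take
$\Phi=\Phi_0-\Phi_1$. All derivatives of $\Phi$ of positive order are periodic, and thus
bounded.

\subsection{The Floquet transform}\label{ss:floquet}

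Let $\Omega=[-\pi,\pi]^d$. For $f\in\Cc(M)$ and $\theta\in\Omega$, set
\[
\widehat f_\theta:=\sum_{\n\in\Z^d}(e^{-i\theta\cdot\Phi}f)\circ\tau_\n
=e^{-i\theta\cdot\Phi}\sum_{\n\in\Z^d}e^{-i\theta\cdot\n}f\circ\tau_\n\in C^\infty(M_0).
\]
By the $L^2$ theory of Fourier series, this extends to a unitary map from $L^2(M)$ onto
$L^2(\Omega,(2\pi)^{-d}\mathrm{d}\theta;L^2(M_0))$. The transform of $\Delta_Mf$ is
$\Delta_\theta\widehat f_\theta$, where
\begin{equation}\label{eq:twisted}
\Delta_\theta:=e^{-i\theta\cdot\Phi}\Delta_Me^{i\theta\cdot\Phi}
=(d+i\eta_\theta)^*(d+i\eta_\theta)
=\Delta_{M_0}-2i\eta_\theta^\sharp+|\eta_\theta|^2.
\end{equation}
Here $\eta_\theta^\sharp$ is the vector field dual to $\eta_\theta$, and we used
$d^*\eta_\theta=0$. Each $\Delta_\theta$ is self-adjoint on $H^2(M_0)$, nonnegative, and has
discrete spectrum. Since $\Cc(M)$ is a core for $\Delta_M$, the transform identifies
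$\Delta_M$ with the direct integral of the $\Delta_\theta$. Thus, for every bounded Borel
function $\psi$ on $[0,\infty)$ (see \cite[\S XIII.16]{RS}),
\begin{equation}\label{eq:floquet}
\langle\psi(\Delta_M)f,h\rangle_{L^2(M)}
=\frac1{(2\pi)^d}\int_\Omega
\langle\psi(\Delta_\theta)\widehat f_\theta,\widehat h_\theta\rangle_{L^2(M_0)}\dd\theta.
\end{equation}

\subsection{The vertical Laplacian}\label{ss:vertical}

Give $G$ a bi-invariant metric, and let $V_1,\dots,V_{\dim G}$ be the vector fields on $P$
generated by an orthonormal basis of its Lie algebra. The action of $G$ preserves $\nu$,
$\HH$ and the metric on $\HH$. Hence the $V_i$ are formally skew-adjoint and commute with
$L$. The \emph{connection metric} on $P$ is defined by
$|df|^2=|d_\HH f|^2+\sum_i|V_if|^2$. It is lifted from the compact manifold $P_0$, so it is
complete, and its volume is a constant multiple of $\nu$. Its Laplacian is therefore
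\[
\Delta_P=L+\Delta^\V,\qquad\Delta^\V:=-\sum_iV_i^2.
\]

On each fiber, $\Delta^\V$ is the Laplacian of $G$. Write the eigenvalues of the latter as
$\mu^2$ with $\mu\geq0$, and let $\mu_1$ be the smallest positive value of $\mu$ (put
$\mu_1=1$ if $G$ is trivial). Expanding along the fibers gives an orthogonal decomposition
\[
L^2(P)=\bigoplus_\mu E_\mu,\qquad\Delta^\V=\mu^2\ \text{ on }E_\mu.
\]
The eigenprojectors on $G$ commute with left translations, so the projector onto $E_\mu$ has
the form $f\mapsto\int_Gf(\,\cdot\,g)e_\mu(g)\dd g$ with $e_\mu\in C^\infty(G)$. It therefore
preserves $\Cc(P)$ and commutes with $L$ and $\Delta_P$. Consequently $E_\mu\cap\Cc(P)$ is a
core for the self-adjoint operator $\Delta_P|_{E_\mu}$, and on this core
$L=\Delta_P-\mu^2$. It follows that $L$ is essentially self-adjoint on $\Cc(P)$, that each
$E_\mu$ reduces it, and that
\begin{equation}\label{eq:shift}
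\Delta_P|_{E_\mu}=L|_{E_\mu}+\mu^2
\end{equation}
as self-adjoint operators.

Since $G$ is connected, $p^*$ is a unitary map from $L^2(M)$ onto $E_0$, and the projector
onto $E_0$ is $f\mapsto p^*f_0$. As $\|d_\HH p^*h\|_{L^2(P)}=\|dh\|_{L^2(M)}$ for
$h\in\Cc(M)$, this map identifies $\Delta_M$ with $L|_{E_0}$.

\section{The Laplacian on the Abelian cover}\label{s:abelian}

In this section we expand the part of the heat kernel of $M$ which comes from the bottom of
the spectrum.

\subsection{The lowest eigenvalue}

\begin{lemma}\label{lem:band}
There are $r_0\in(0,1)$ and $c,\delta>0$ such that the following holds.
\begin{enumerate}[label=(\roman*),itemsep=3pt]
\item For $|\theta|<2r_0$, the operator $\Delta_\theta$ has a simple eigenvalue
$\lambda(\theta)$, and the rest of its spectrum lies in $[\delta,\infty)$. The function
$\lambda$ is smooth, and there is a normalized eigenfunction $\varphi_\theta(x)$, smooth in
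$(\theta,x)$, with $\varphi_0=\vol(M_0)^{-1/2}$.
\item For $|\theta|<2r_0$, one has
$\lambda(\theta)=\frac12\langle H\theta,\theta\rangle+O(|\theta|^3)$ and
$\lambda(\theta)\geq c|\theta|^2$.
\item For $\theta\in\Omega$ with $|\theta|\geq r_0$, one has $\Delta_\theta\geq\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $\delta$ smaller than the first positive eigenvalue of $\Delta_{M_0}$. For small
$\theta$ and $|\zeta|=\delta$, the operator $\zeta-\Delta_\theta\colon H^{k+2}\to H^k$ is
invertible for $k=0$, and then for all $k\geq0$ by elliptic regularity. It is polynomial in
$\theta$, so the spectral projector
$\Pi_\theta=\frac1{2\pi i}\oint_{|\zeta|=\delta}(\zeta-\Delta_\theta)^{-1}\dd\zeta$ is smooth
in $\theta$ on every $H^k$. Its rank is one by continuity. Set
$\varphi_\theta=\Pi_\theta1/\|\Pi_\theta1\|_{L^2}$ and
$\lambda(\theta)=\langle\Delta_\theta\varphi_\theta,\varphi_\theta\rangle$.

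(ii) By \eqref{eq:twisted} we have $\Delta_\theta1=|\eta_\theta|^2$, so
\[
\lambda(\theta)\int_{M_0}\varphi_\theta=\langle\varphi_\theta,\Delta_\theta1\rangle
=\int_{M_0}|\eta_\theta|^2\varphi_\theta.
\]
Inserting $\varphi_\theta=\varphi_0+O(|\theta|)$ and using \eqref{eq:H} gives the expansion.
The lower bound follows if $r_0$ is small enough.

(iii) Let $\theta\in\Omega$, and suppose that $\Delta_\theta\varphi=0$ with $\varphi\neq0$.
Then $(d+i\eta_\theta)\varphi=0$, so $e^{i\theta\cdot\Phi}\varphi$ is a nonzero constant on
the connected manifold $M$. Composition with $\tau_\n$ multiplies this function by
$e^{i\theta\cdot\n}$, which forces $\theta=0$. Hence $\Delta_\theta^{-1}$ exists on the
compact set $\{\theta\in\Omega:|\theta|\geq r_0\}$. It is norm continuous in $\theta$, so it
is bounded there. It remains to decrease $\delta$.
\end{proof}

\subsection{Expansion of the low-energy kernel}\label{ss:low}

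Lemma \ref{lem:band} stays true if $\delta$ is decreased, and we shall use this freedom in
\S\ref{ss:high}. Choose $\chi\in C^\infty(\R,[0,1])$ equal to $1$ on $(-\infty,\delta/2]$ and
to $0$ on $[\delta,\infty)$. Let $S_t(x,y)$ be the kernel of
\[
S_t:=t^{d/2}\chi(\Delta_M)e^{-t\Delta_M}.
\]
Below, $w:=\Phi(x)-\Phi(y)$, and $\nabla$ denotes the covariant derivative in
$(x,y)\in M\times M$.

\begin{proposition}\label{prop:low}
There are functions $Q_j\in C^\infty(\R^d\times M\times M)$, polynomial in the first variable
and independent of $\chi$, such that for all $N\geq1$ and $\ell\geq0$,
\[
\Big|\nabla^\ell\Big(S_t(\tau_\n x,\tau_\m y)
-e^{-\frac12\langle H^{-1}z,z\rangle}\sum_{j=0}^{N-1}t^{-j/2}Q_j(z,x,y)\Big)\Big|
\leq C_{N,\ell}\,t^{-N/2}\langle w\rangle^N.
\]
Here $t>0$, $x,y\in M$ and $\n,\m\in\Z^d$ are arbitrary, and $z=(\n-\m)/\sqrt t$. Moreover
$Q_0=\kappa$, $|Q_j(0,x,y)|\leq C_j\langle w\rangle^j$, and $Q_j(0,x,y)=0$ for odd $j$.
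\end{proposition}

\begin{proof}
Apply \eqref{eq:floquet} with $\psi(s)=\chi(s)e^{-ts}$. By Lemma \ref{lem:band}, the operator
$\psi(\Delta_\theta)$ vanishes for $|\theta|\geq r_0$, and otherwise it equals
$\psi(\lambda(\theta))\langle\,\cdot\,,\varphi_\theta\rangle\varphi_\theta$. Since
$\langle\widehat f_\theta,\varphi_\theta\rangle
=\int_Mf\,\overline{e^{i\theta\cdot\Phi}\varphi_\theta}$, we obtain
\begin{gather*}
S_t(x,y)=t^{d/2}\int_{|\theta|<r_0}e^{-t\lambda(\theta)}a(\theta,x,y)\dd\theta,\\
a(\theta,x,y):=(2\pi)^{-d}\chi(\lambda(\theta))\,e^{i\theta\cdot w}\,
\varphi_\theta(x)\overline{\varphi_\theta(y)}.
\end{gather*}
The amplitude $a$ vanishes for $r_0\leq|\theta|<2r_0$, so its extension by zero to all
$\theta\in\R^d$ is smooth. As $\varphi_\theta$ and $d\Phi$ are periodic,
\[
|\partial_\theta^\alpha\nabla^\ell a|\leq C_{\alpha,\ell}\langle w\rangle^{|\alpha|},
\qquad
a(\theta,\tau_\n x,\tau_\m y)=e^{i\theta\cdot(\n-\m)}a(\theta,x,y).
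\]
The substitution $\theta=\eps\xi$ with $\eps=t^{-1/2}$ now gives
\begin{equation}\label{eq:rescaled}
S_t(\tau_\n x,\tau_\m y)=\int_{\R^d}e^{iz\cdot\xi}\,b(\eps,\xi,x,y)\dd\xi,
\qquad b:=e^{-q(\eps,\xi)}a(\eps\xi,x,y),
\end{equation}
where $b=0$ for $|\eps\xi|\geq r_0$, and
\[
q(\eps,\xi):=\eps^{-2}\lambda(\eps\xi)
=\int_0^1(1-\sigma)\langle\lambda''(\sigma\eps\xi)\xi,\xi\rangle\dd\sigma.
\]
The last expression is smooth on $\{(\eps,\xi)\in\R\times\R^d:|\eps\xi|<2r_0\}$. Hence $b$ is
smooth for all $(\eps,\xi)\in\R\times\R^d$, including at $\eps=0$. On $\{|\eps\xi|\leq r_0\}$
we have $q\geq c|\xi|^2$ and $|\partial_\eps^jq|\leq C_j|\xi|^{j+2}$. The chain rule then
gives, for all values of the variables,
\begin{equation}\label{eq:b}
|\partial_\eps^j\nabla^\ell b|\leq
C_{j,\ell}\langle w\rangle^j\langle\xi\rangle^{3j}e^{-c|\xi|^2}.
\end{equation}

At $\eps=0$ we have $q=\frac12\langle H\xi,\xi\rangle$, and all $\eps$-derivatives of $q$ and
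of $a(\eps\xi,x,y)$ are polynomials in $\xi$. Thus
\[
\frac1{j!}\partial_\eps^jb\big|_{\eps=0}=e^{-\frac12\langle H\xi,\xi\rangle}b_j(\xi,x,y),
\]
where $b_j$ is a polynomial in $\xi$ with smooth coefficients. It does not depend on $\chi$,
because $\chi=1$ near $0$. The Fourier transform of a Gaussian times a polynomial has the same
form, so we may define $Q_j$, polynomial in $z$, by
\begin{equation}\label{eq:Q}
e^{-\frac12\langle H^{-1}z,z\rangle}Q_j(z,x,y)
=\int_{\R^d}e^{iz\cdot\xi-\frac12\langle H\xi,\xi\rangle}b_j(\xi,x,y)\dd\xi.
\end{equation}
Insert Taylor's formula for $b$ at $\eps=0$ into \eqref{eq:rescaled}, keeping $z$ fixed. By
\eqref{eq:b} with $j=N$, the remainder contributes $O(\eps^N\langle w\rangle^N)$, also after
applying $\nabla^\ell$. This is the claimed estimate.

Finally, $b_0=(2\pi)^{-d}/\vol(M_0)$ gives $Q_0=\kappa$, and \eqref{eq:b} at $\eps=0$ gives
the bound on $Q_j(0,x,y)$. Since $b$ is invariant under $(\eps,\xi)\mapsto(-\eps,-\xi)$, the
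polynomial $b_j$ is odd in $\xi$ when $j$ is odd, and then $Q_j(0,x,y)=0$.
\end{proof}

Define $k_j(x,y):=Q_{2j}(0,x,y)$, so that $k_0=\kappa$. Taking $\n=\m=0$ and replacing $N$ by
$2N$ in the proposition, we get for all $t>0$
\begin{equation}\label{eq:low-local}
|k_j|\leq C_j\langle w\rangle^{2j},\qquad
\Big|\nabla^\ell\Big(S_t-\sum_{j=0}^{N-1}t^{-j}k_j\Big)\Big|
\leq C_{N,\ell}\,t^{-N}\langle w\rangle^{2N}.
\end{equation}

\begin{remark}\label{rem:nonzero}
By \eqref{eq:Q}, $k_j$ is a polynomial in $w$ whose coefficients are periodic in $x$ and $y$.
Its part of top degree arises when all $2j$ derivatives in $\eps$ fall on
$e^{i\eps\xi\cdot w}$, and it equals
$\frac{\kappa}{j!}\big(-\frac12\langle H^{-1}w,w\rangle\big)^j$. As $w$ is unbounded, no $k_j$
vanishes identically. This recovers the nonvanishing of the coefficients shown in \cite{MT}.
\end{remark}

\section{The horizontal Laplacian}\label{s:bundle}

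In this section $\|\cdot\|$ is the norm of $L^2(P)$ or the corresponding operator norm. We
assume \eqref{eq:nondeg}, except in \S\ref{ss:cor}.

\subsection{Spectral gap}

The following inequality says that $L\geq c_0(\Delta^\V)^{1/2}$. Its proof is the only place
where the curvature is used.

\begin{theorem}\label{thm:gap}
There is $c_0>0$ such that $L\geq c_0\mu$ on $E_\mu$ for every $\mu$.
\end{theorem}

\begin{proof}
The vertical part of the bracket of two horizontal vector fields is, up to sign, the curvature
evaluated on them. So by \eqref{eq:nondeg}, horizontal fields and their brackets span every
tangent space of the compact manifold $P_0$. Using a finite partition of unity and the identity
$\phi[X,Y]=[\phi X,Y]+(Y\phi)X$, we can write each $V_i$ as a finite sum
\[
V_i=Z_i+\sum_j[X_{ij},Y_{ij}],
\]
with $Z_i,X_{ij},Y_{ij}$ smooth horizontal fields on $P_0$. Their lifts to $P$ are bounded and
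have bounded divergence. For $f,h\in\Cc(P)$, integration by parts gives
\[
\langle[X,Y]f,h\rangle=\langle Yf,X^*h\rangle-\langle Xf,Y^*h\rangle,
\qquad X^*=-X-\operatorname{div}X.
\]
Hence there is a constant $C$, independent of $f$ and $h$, such that
\begin{equation}\label{eq:commutator}
|\langle V_if,h\rangle|\leq C\|d_\HH f\|\big(\|d_\HH h\|+\|h\|\big).
\end{equation}

The case $\mu=0$ is trivial, so let $\mu\geq\mu_1$. Take $f\in E_\mu\cap\Cc(P)$ with
$\|f\|=1$, and put $\sigma=\|d_\HH f\|$. Since the $V_i$ are skew-adjoint and commute with $L$,
\begin{align*}
\sum_i\|V_if\|^2&=\langle f,\Delta^\V f\rangle=\mu^2,\\
\sum_i\|d_\HH V_if\|^2&=\sum_i\langle LV_if,V_if\rangle
=\langle Lf,\Delta^\V f\rangle=\mu^2\sigma^2.
\end{align*}
Apply \eqref{eq:commutator} with $h=V_if$ and sum over $i$. With $C_1=C\dim G$, this gives
$\mu^2\leq C_1\sigma(\mu\sigma+\mu)$. Therefore
\[
\mu\leq C_1\sigma^2+C_1\sigma\leq C_1\sigma^2+\frac{C_1^2}{2\mu}\sigma^2+\frac\mu2,
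\]
and so $\mu\leq(2C_1+C_1^2/\mu_1)\langle Lf,f\rangle$. This proves the theorem, because
$E_\mu\cap\Cc(P)$ is a core for $L|_{E_\mu}$.
\end{proof}

\subsection{The high-energy kernel}\label{ss:high}

We now require $\delta\leq c_0\mu_1$ in \S\ref{ss:low}. By Theorem \ref{thm:gap}, $\chi(L)$
then vanishes on $E_\mu$ for all $\mu>0$. On $E_0$ the operator $L$ is $\Delta_M$. Setting
$T_t:=t^{d/2}(1-\chi(L))e^{-tL}$, we obtain the identity of Schwartz kernels
\begin{equation}\label{eq:split}
t^{d/2}H_P^\HH(t,u,v)=S_t(pu,pv)+T_t(u,v),\qquad t>0.
\end{equation}
The operator $T_t$ contains the nonconstant fiber modes, the higher Floquet eigenvalues and the
Floquet parameters away from $0$. We estimate them all at once.

\begin{lemma}\label{lem:high}
For $t>0$, the operator $T_t$ has a smooth kernel and $\|T_t\|\leq Ce^{-\delta t/4}$. For every
$\ell\geq0$,
\[
\|T_t(\cdot,\cdot)\|_{C^\ell(P\times P)}\leq C_\ell\,e^{-\delta t/4},\qquad t\geq1,
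\]
where the norm is the supremum over $P\times P$ of the derivatives of order at most $\ell$.
\end{lemma}

\begin{proof}
The spectral theorem gives $\|T_t\|\leq t^{d/2}e^{-\delta t/2}$, which is the first bound.

Fix an integer $k$ with $2k>\ell+1+\frac12\dim P$, and let $A=(1+L)^{-2k}$. By Theorem
\ref{thm:gap}, every $s$ in the spectrum of $L|_{E_\mu}$ satisfies
\[
1+s+\mu^2\leq1+s+c_0^{-2}s^2\leq C(1+s)^2,
\]
with $C$ independent of $\mu$. In view of \eqref{eq:shift}, $(1+\Delta_P)^kA$ is bounded on
$L^2(P)$. Interior elliptic regularity for $\Delta_P$ and the Sobolev embedding then give
\[
\|Af\|_{C^{\ell+1}(P)}\leq C\|f\|.
\]
The constant is uniform over $P$, because $\Z^d$ acts isometrically with compact quotient.
Hence $(Af)(u)=\langle f,\omega_u\rangle$ for some $\omega_u\in L^2(P)$. Taylor's formula for
$Af$, which is uniform over $\|f\|\leq1$, shows that $u\mapsto\omega_u$ is a $C^\ell$ map into
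$L^2(P)$, bounded together with its derivatives of order at most $\ell$.

Write $T_t=AB_tA$, where $B_t=(1+L)^{4k}T_t$ is bounded for every $t>0$. Since $A$ is
self-adjoint, $Af=\int_Pf(v)\omega_v\dd\nu(v)$ for $f\in\Cc(P)$, and so
\[
T_t(u,v)=\langle B_t\omega_v,\omega_u\rangle.
\]
This function is $C^\ell$, and its $C^\ell$ norm is at most $C\|B_t\|$. For $t\geq1$,
\[
\|B_t\|\leq t^{d/2}\sup_{s\geq\delta/2}(1+s)^{4k}e^{-ts}\leq Ct^{d/2}e^{-\delta t/2},
\]
which proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dual}}

By \eqref{eq:split}, the remainder in \eqref{eq:expansion} is
\begin{equation}\label{eq:remainder}
R_N(t,u,v)=\Big(S_t-\sum_{j=0}^{N-1}t^{-j}k_j\Big)(pu,pv)+T_t(u,v).
\end{equation}
By Lemma \ref{lem:high}, the pairing of $T_t$ with $f\otimes h$ is bounded by
$Ce^{-\delta t/4}\|f\|\|h\|$. The first term of \eqref{eq:remainder} and the coefficients
$k_j^P$ are pulled back from $M\times M$, so their pairings with $f\otimes h$ are integrals
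over $M\times M$ against $f_0\otimes h_0$. We have
$\langle w\rangle\leq2\langle\Phi(x)\rangle\langle\Phi(y)\rangle$, and
$\langle\Phi\rangle\leq C\langle\n\rangle$ on $\tau_\n D$. The Cauchy--Schwarz inequality on
each $\tau_\n D$ therefore yields
\[
\int_{M\times M}\langle w\rangle^r|f_0(x)|\,|h_0(y)|\dd x\dd y
\leq C\|f_0\|_{B^{0,r}}\|h_0\|_{B^{0,r}}\leq C'\|f_0\|_{B^{s,r}}\|h_0\|_{B^{s,r}}.
\]
Taking $r=2j$ and $r=2N$, and using \eqref{eq:low-local} with $\ell=0$, we obtain both
estimates. \qed

\subsection{Proof of Theorem \ref{thm:local}}

The function $w$ is bounded on $p(K)\times p(K)$. So in $C^\ell(K\times K)$, the first term of
\eqref{eq:remainder} is $O(t^{-N})$ by \eqref{eq:low-local}. The second is
$O(e^{-\delta t/4})$ by Lemma \ref{lem:high}. \qed

\subsection{Proof of Theorem \ref{thm:global}}

The remainder depends on $\n,\m$ only through $\n-\m$, because $L$ commutes with the action of
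$\Z^d$. Evaluate \eqref{eq:split} at $(\tau_\n u,\tau_\m v)$ with $u,v\in K$. Proposition
\ref{prop:low} gives the stated expansion for the first term $S_t(\tau_\n pu,\tau_\m pv)$, with
an error $O(t^{-N/2})$ in $C^\ell(K\times K)$, uniformly in $\n$ and $\m$. Since $\tau_\n$ and
$\tau_\m$ are isometries of $P$, Lemma \ref{lem:high} bounds the second term by
$Ce^{-\delta t/4}$ in the same norm, again uniformly. \qed

\subsection{Proof of Corollary \ref{cor:full}}\label{ss:cor}

For any connection, \eqref{eq:shift} shows that $\Delta_P$ is $\Delta_M$ on $E_0$, and that
$\Delta_P\geq\mu_1^2$ on $E_0^\perp$. If we take $\delta\leq\mu_1^2$, then \eqref{eq:split}
holds with $\Delta_P$ in place of $L$. So does Lemma \ref{lem:high}, since for
$A=(1+\Delta_P)^{-2k}$ the operator $(1+\Delta_P)^kA$ is trivially bounded. The three preceding
proofs now apply without change. \qed

\end{document}
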